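\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Di}{\lozenge}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Logg}{\mathrm{Log}_{>1}}
\newcommand{\Logl}{\mathrm{Log}_{<1}}
\newcommand{\Loge}{\mathrm{Log}_{=1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clC}{\mathcal{C}}

\title{On the order structure of distance logics\\ of Euclidean and normed spaces}
\author{Claude}
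\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relations of being at distance more than 1, less than 1, and exactly 1 give a normed space three uni-modal logics, called its farness, nearness, and constant distance logics. Agnew, Gutierrez-Hougardy, Harding, Shapirovsky and West proved that each of these distinguishes the Euclidean spaces $\R^n$, and left open the order structure of the farness and constant distance logics. We show that both families are anti-chains. In fact, for each $n$ some formula in one variable is satisfiable in $\R^n$ and in no other Euclidean space. We then show that each of the three logics determines a finite-dimensional normed space up to isometry. Containment of nearness logics corresponds exactly to taking quotients, and containment of constant distance logics to isometry. Containment of farness logics corresponds to isometry for strictly convex spaces, but not for all spaces.
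\end{abstract}

\section{Introduction}

A metric space $X$ becomes a Kripke frame once we say which distances make two points related. Modal logics of this kind have been studied mainly for large classes of metric spaces, with a view to axiomatization and decidability; see \cite{KWSSZ,WZ} and, more recently, \cite{HS}. Agnew, Gutierrez-Hougardy, Harding, Shapirovsky and West \cite{AGHSW} considered instead a single space with a single modality. Following them, we write
\begin{align*}
\Logg(X)\,&=\,\text{the \emph{farness logic}, for the relation } d(x,y)>1,\\
\Logl(X)\,&=\,\text{the \emph{nearness logic}, for the relation } d(x,y)<1,\\
\Loge(X)\,&=\,\text{the \emph{constant distance logic}, for the relation } d(x,y)=1.
\end{align*}

The main result of \cite{AGHSW} is that in each modality the logics of the spaces $\R^n$ are distinct. More precisely, if $n<m$ then the logic of $\R^n$ is not contained in that of $\R^m$. For nearness the opposite containment holds, so these logics form a chain. For farness the opposite containment was left open \cite[Problem~1]{AGHSW}. For constant distance it was excluded when $n\leq 2$, and when $m$ is much larger than $n$, and the authors expected an anti-chain \cite[Section~3.3]{AGHSW}. We know of no later progress on these two questions.

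We answer both. For farness and for constant distance, each $n$ has a formula in one variable that is satisfiable in $\R^m$ exactly when $m=n$. So these logics are pairwise incomparable, and none of them even contains the intersection of all the others. One variable is the least possible.

It turns out that the logics record much more than dimension. Let $X$ and $Y$ be finite-dimensional normed spaces. We show that $\Logl(X)\subseteq\Logl(Y)$ iff $Y$ is isometric to a quotient of $X$, and that $\Loge(X)\subseteq\Loge(Y)$ iff $X$ and $Y$ are isometric. We show that $\Logg(X)\subseteq\Logg(Y)$ iff $X$ and $Y$ are isometric, provided that $X$ is strictly convex or $\dim X\leq\dim Y$. Some proviso is needed here, since the farness logics of the spaces $\ell_\infty^n$ form a chain. It follows that each of the three logics is a complete isometric invariant.

These results are in the spirit of the Beckman--Quarles theorem \cite{BQ} on maps preserving unit distance, and of the description by Balister et al.\ \cite{BBGLW} of the bijections of a normed space that preserve the integer part of distance. Extreme points and $\ell_\infty$-summands are prominent in \cite{BBGLW}, and both appear below. In our setting no map is given. A containment of logics yields only maps with finite range that respect the modality on finitely many sets. We pass from these to linear maps by rescaling and differentiating, as is done for nonlinear quotients by Bates et al.\ \cite{BJLPS}. The Helly and packing formulas of Section~3, which bound the dimension from below, are adapted from \cite{AGHSW}.

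Section~2 fixes notation. Section~3 treats Euclidean spaces; its results are Theorems~\ref{thm:farEuc} and~\ref{thm:eqEuc} and Corollary~\ref{cor:indep}. Section~4 treats normed spaces; its results are Theorems~\ref{thm:near}, \ref{thm:eq} and~\ref{thm:far} and Corollary~\ref{cor:invariant}. Section~5 has a summary and some problems.

\section{Preliminaries}

For the basics of modal logic we refer to \cite{BDV}.

\subsection{Spaces and their logics}
A \emph{space} is a non-zero finite-dimensional real normed space, and $\R^n$ has its Euclidean norm. We write $B(x,r)$, $B^\circ(x,r)$ and $S(x,r)$ for closed balls, open balls and spheres. We call $Y$ a \emph{quotient} of $X$ if some linear map takes the closed unit ball of $X$ onto that of $Y$. If also $\dim X=\dim Y$, this map is an isometry.

The modality under discussion is written $\Di$, and $\Log(X)$ is the corresponding logic. Thus $\Di A$ is the set of points related to some point of $A$, and formulas are terms of the modal algebra of all subsets of $X$. We have $\Log(X)\subseteq\Log(Y)$ iff each formula satisfiable in $Y$ is satisfiable in $X$. By translation, a satisfiable formula is satisfiable at $0$.

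\subsection{The three modalities}
For farness, any two points are joined by a path of length two. So $\Box^2$ is the universal modality, and a finite list of inclusions and non-emptiness conditions on terms is expressed by one formula. For this modality put
\[
A^*\,=\,\neg\Di A\,=\,\bigcap_{a\in A}B(a,1).
\]
This set is closed and convex, and is compact if $A\neq\emptyset$. The operation $*$ reverses inclusions, $A\subseteq A^{**}$, $A^{***}=A^*$, and $B(x,r)^*=B(x,1-r)$ for $0\leq r\leq 1$. We have $A\subseteq A^*$ iff $\diam A\leq 1$.

For nearness, $\Di^2$ is the operator of the relation $\|x-y\|<2$. For constant distance in dimension at least $2$, it is the operator of $\|x-y\|\leq 2$. Indeed, if $\|x-y\|\leq2$, then the distance to $y$ takes a value $\leq1$ and a value $\geq1$ on the connected set $S(x,1)$.

\subsection{Tools from topology and convexity}
We use three forms of Borsuk's antipodal theorem; see \cite[Section~2.1]{Mat} and \cite[Proposition~2B.6]{Hat}. They hold for the spheres of any norm.
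\begin{itemize}
\item[(B1)] If $n<m$, each continuous map $S^{m-1}\to\R^n$ identifies two antipodal points.
\item[(B2)] If at most $m$ closed sets cover $S^{m-1}$, one of them contains two antipodal points.
\item[(B3)] If $m\leq n$ and a continuous map $S^{n-1}\to\R^m\setminus\{0\}$ is homotopic in $\R^m\setminus\{0\}$ to an odd map, then $m=n$ and its image meets every open ray from $0$.
\end{itemize}
The last holds because odd maps have odd degree, while a map missing a ray is null-homotopic.

Lebesgue's covering theorem \cite[Chapter~IV]{HW} says that if finitely many open sets cover a $d$-dimensional parallelepiped and none meets two opposite facets, then some point lies in $d+1$ of them. Helly's theorem says that finitely many convex sets in $\R^m$ have a common point if any $m+1$ of them do. Blaschke's theorem says that a bounded sequence of non-empty compact convex sets has a subsequence converging to such a set in the Hausdorff metric; see \cite{Sch} for both. Rademacher's theorem says that a Lipschitz map between spaces is differentiable almost everywhere.

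\section{Defining the dimension of $\R^n$}

We first show that one variable can define sets of arbitrarily small diameter. It then suffices to find formulas, in any number of variables, whose models survive a small perturbation. For farness we bound the dimension from above by covering a ball with $n+1$ sets of diameter at most $1$. For constant distance we do so by mapping the unit distance graph to a finite graph without large cliques.

\subsection{Reduction to one variable}

\begin{definition}
A subalgebra $\fA$ of the modal algebra of $X$ is \emph{fine} if every point has arbitrarily small neighborhoods in $\fA$. The neighborhoods need not be open.
\end{definition}

If $\fA$ is fine, then between a compact set and an open set containing it there lies a member of $\fA$. Say that a set \emph{separates} $z$ from $z'$ if it is a neighborhood of $z$ and misses a neighborhood of $z'$. By compactness, $z$ has arbitrarily small neighborhoods in $\fA$ provided that it has a bounded one and is separated from every other point by a member of $\fA$.

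\begin{proposition}\label{prp:fine}
Consider nearness on any space $X$, constant distance on a space $X$ of dimension at least $2$, or farness on $X=\R^n$. There is a fine subalgebra $\fA$ such that any finitely many members of $\fA$ lie in a subalgebra generated by one set.
\end{proposition}

\begin{proof}
\emph{Nearness and constant distance.} List the pairs of distinct points of a countable dense set as $(z_i,z_i')$, $i\geq1$, and put $\delta_i=\|z_i-z_i'\|$. For a large integer $k_i$, take $a_i$ on the ray from $z_i'$ through $z_i$ with
\[
\|a_i-z_i\|=2k_i-\delta_i/2,\qquad \|a_i-z_i'\|=2k_i+\delta_i/2.
\]
Choose the $k_i$ recursively so that the balls $B(a_i,2i)$ are at mutual distance at least $1$. Let $P$ be the union of these balls and $\fA$ the subalgebra it generates. For $j\geq 1$,
\[
\Box^{2j}P=\bigcup_{i\geq j}B(a_i,2(i-j)),\qquad\text{so}\qquad \{a_j\}=\Box^{2j}P\setminus\Di^4\Box^{2j+2}P .
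\]
Hence $\fA$ contains $\Di^{2k_i}\{a_i\}$, a bounded set that includes $B^\circ(z_i,\delta_i/2)$ and misses $B^\circ(z_i',\delta_i/2)$. Such sets separate any point from any other, so $\fA$ is fine.

\emph{Farness.} Take a countable dense subset of $B^\circ(0,\frac12)$ whose points have distinct non-zero norms, and let $\fA$ be generated by its singletons. Given finitely many of these points $a_1,\dots,a_k$, in order of norm, choose
\[
0<s_0<\|a_1\|<s_1<\dots<\|a_k\|<s_k<s_{k+1}=\tfrac12 .
\]
Put $D_i=B(0,1-s_i)$. Let $P$ consist of $a_1,\dots,a_k$ and the shells $D_i\setminus D_{i+1}$ for even $i\leq k$. If a subset $E$ of $D_i$ includes its boundary, then $E^{**}=D_i$. So $D_0=P^{**}$, and for $i<k$ the ball $D_{i+1}$ is $(D_i\setminus P)^{**}$ or $(D_i\cap P)^{**}$ according as $i$ is even or odd. Finally $\{a_j\}=(P\cap D_j^*)\setminus D_{j-1}^*$. So the subalgebra generated by $P$ contains these $k$ singletons.

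To see that $\fA$ is fine, let $\Omega$ be the set of points each of whose neighborhoods includes a non-empty member of $\fA$. It is closed and includes $B(0,\frac12)$. Suppose that $B(0,r)\subseteq\Omega$ with $r\geq\frac12$, and that $S(z,1)$ meets $B^\circ(0,r)$ in a point $a_0$. We show that $z$ has arbitrarily small neighborhoods in $\fA$.

Given $z'\neq z$, there is $a\in B^\circ(0,r)$ with one of $z,z'$ in $B^\circ(a,1)$ and the other outside $B(a,1)$. Indeed, move $a_0$ slightly along the line through $z$ if $\|a_0-z'\|\neq1$, and slightly in the direction $z-z'$ otherwise. If $E\in\fA$ is a non-empty subset of $B(a,\eta)$, then $B(a,1-\eta)\subseteq E^*\subseteq B(a,1+\eta)$. So for small $\eta$, either $E^*$ or its complement separates $z$ from $z'$. Taking instead $a\in B^\circ(0,r)\cap B^\circ(z,1)$ gives a bounded neighborhood of $z$.

This applies whenever $1-r<\|z\|<1+r$, so $B(0,r+1)\subseteq\Omega$. By induction $\Omega=\R^n$, and then the argument applies to every $z$.
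\end{proof}

From now on $\fA$ is this subalgebra. If $\phi$ is satisfiable in $X$ under a valuation in $\fA$, then some substitution instance of $\phi$ in one variable is satisfiable in $X$. This instance is unsatisfiable wherever $\phi$ is.

\subsection{Farness logics}

We need a familiar property of intersections of Euclidean unit balls; compare \cite{BLNP}.

\begin{lemma}\label{lem:support}
Let $K=K^{**}\subseteq\R^m$ and let $u$ be a unit vector. If $\langle\cdot,u\rangle$ has a local maximum on $K$ at $x$, then $x-u\in K^*$.
\end{lemma}

\begin{proof}
Let $z\in K$. For $0<t<1$ put $x_t=x+t(z-x)$ and $\rho_t=t(1-t)\|z-x\|^2/2$. For $a\in K^*$,
\[
\|x_t-a\|^2=(1-t)\|x-a\|^2+t\|z-a\|^2-2\rho_t\leq1-2\rho_t ,
\]
so $\|x_t-a\|\leq1-\rho_t$. Hence $x_t+\rho_tu\in K$, and $t\langle z-x,u\rangle+\rho_t\leq0$ for small $t$. Dividing by $t$ and letting $t\to0$ gives $2\langle z-x,u\rangle+\|z-x\|^2\leq0$, that is, $\|z-(x-u)\|\leq1$.
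\end{proof}

Consider the following conditions on sets $A,K,C_1,\dots,C_s,E_0,\dots,E_n$.
\begin{itemize}
\item[(i)] $A=A^{**}$, $K=K^{**}$, and $C_j=C_j^{**}$ for each $j$.
\item[(ii)] $\emptyset\neq A\subseteq K\cap A^*$ and $A\cap K^*=\emptyset$.
\item[(iii)] $K\subseteq A^*\cup C_1\cup\dots\cup C_s$, and $A\cap C_j=\emptyset$ for each $j$.
\item[(iv)] $A^*\subseteq E_0\cup\dots\cup E_n$, and $E_i\subseteq E_i^*$ for each $i$.
\end{itemize}

\begin{proposition}\label{prp:upper}
For some $s$ these conditions are met in $\R^n$ by members of $\fA$. They cannot be met in $\R^m$ for $m>n$.
\end{proposition}

\begin{proof}
Suppose they are met in $\R^m$. Then $A$ and $A^*$ are non-empty and compact, and $\diam A\leq1$. We claim that $\diam A<1$. Otherwise take $x,x'\in A$ with $u=x-x'$ a unit vector. The sets $C_j$ are closed and miss $x$. So by (iii), the points of $K$ near $x$ lie in $A^*\subseteq B(x',1)$. Thus $\langle\cdot,u\rangle$ has a local maximum on $K$ at $x$. Lemma~\ref{lem:support} gives $x'\in K^*$, contrary to (ii).

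For each unit vector $u$, let $x(u)$ maximize $\langle\cdot,u\rangle$ on $A^*$. By Lemma~\ref{lem:support}, $x(u)-u\in A^{**}=A$. So $A^*\subseteq B(x(u)-u,1)$, which shows that $x(u)$ is unique and hence continuous in $u$. As $x(u)-u$ and $x(-u)+u$ lie in $A$,
\[
\|x(u)-x(-u)\|\geq2-\diam A>1 .
\]
The $n+1$ closed sets $\{u\mid x(u)\in\overline{E_i}\}$ cover $S^{m-1}$, and none contains antipodal points because $\diam E_i\leq1$. By (B2), $m\leq n$.

Now work in $\R^n$. Cut a ball by the cones from its center over the facets of an inscribed regular simplex. This gives $n+1$ compact pieces of smaller diameter. So for some $0<\eps<\frac12$, the ball $B(0,\frac12+\eps)$ is covered by sets $E_0,\dots,E_n\in\fA$ of diameter less than $1$. Take $A_0\in\fA$ between $B(0,\frac12-\eps)$ and $B(0,\frac12-\frac\eps2)$. Then $A=A_0^{**}$ lies between the same balls, and
\[
B(0,\tfrac12+\tfrac\eps2)\subseteq A^*\subseteq B(0,\tfrac12+\eps).
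\]
Take $b$ with $\|b\|=\frac12$ and a non-empty $D\in\fA$ inside $B(b,\frac\eps4)$, and put $K=D^*$. Then $A\subseteq B(b,1-\frac\eps4)\subseteq K\subseteq B(0,2)$, and $K^*\subseteq B(b,\frac\eps4)$ misses $A$. Finally, cover the compact set $B(0,2)\setminus B^\circ(0,\frac12+\frac\eps2)$ by finitely many $D_j\in\fA$, each inside a ball of radius $\frac\eps2$ centered in that set. The sets $C_j=D_j^{**}$ lie in the same balls, so they miss $A$.
\end{proof}

\begin{theorem}\label{thm:farEuc}
For each $n\geq1$ there is a formula in one variable that, in the farness modality, is satisfiable in $\R^m$ iff $m=n$.
\end{theorem}

\begin{proof}
To (i)--(iv) add the condition that there are sets $H_i=H_i^{**}$, $0\leq i\leq n$, with empty intersection, any $n$ of which have a common point. By Helly's theorem this cannot be met in $\R^m$ for $m<n$. In $\R^n$ there are $n+1$ closed balls of radius $\frac14$ with this intersection pattern \cite[Section~3.1]{AGHSW}. Slightly larger concentric balls still have empty intersection. Take $H_i'\in\fA$ between each ball and its enlargement, and put $H_i=(H_i')^{**}$.

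So the formula expressing all these conditions is satisfiable in $\R^n$ under a valuation in $\fA$, and is satisfiable in no other $\R^m$. Now apply Proposition~\ref{prp:fine}.
\end{proof}

\subsection{Nearness logics}

Let $M_n$ be the largest number of points in an open unit ball of $\R^n$ whose mutual distances are at least $1$. Then $2=M_1<M_2<\cdots$ \cite[Section~3.2]{AGHSW}. Rescaling shows that $M_n$ is attained with all distances greater than $1$, and that it is also the largest number of points in a closed unit ball whose mutual distances are greater than $1$. As in \cite{AGHSW}, put
\[
\pi_n\,=\,\bigwedge_{i=1}^{M_n}\Di\Bigl(p_i\wedge\bigwedge_{j\neq i}\neg\Di p_j\Bigr).
\]

\begin{proposition}\label{prp:nearEuc}
For each $n\geq1$ there is a formula in one variable that, in the nearness modality, is satisfiable in $\R^m$ iff $m\geq n$.
\end{proposition}

\begin{proof}
Take $M_n$ points in the open unit ball of $\R^n$ with mutual distances greater than $1$, and interpret the $p_i$ as small neighborhoods of them in $\fA$. Then $\pi_n$ holds at $0$. So an instance of $\pi_n$ in one variable is satisfiable in $\R^n$. It is then satisfiable in $\R^m$ for $m\geq n$, since projection is a surjective p-morphism. Conversely, if $\pi_n$ holds at a point of $\R^m$, its witnesses show that $M_n\leq M_m$.
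\end{proof}

\subsection{Constant distance logics}

\begin{theorem}\label{thm:eqEuc}
For each $n\geq1$ there is a formula in one variable that, in the constant distance modality, is satisfiable in $\R^m$ iff $m=n$.
\end{theorem}

\begin{proof}
For $n=1$ take $\Di p\wedge\Box^2\neg p$. Let $n\geq2$, and let $\pi_n'$ be $\pi_n$ with $\Di^2$ in place of $\Di$. As above, it holds at $0\in\R^n$ under a valuation in $\fA$, and is unsatisfiable in $\R^m$ for $2\leq m<n$. In $\R$, its witnesses at $x$ would be $M_n>2$ distinct points among $x-2,x,x+2$, no two at distance $2$. So it is unsatisfiable in $\R$ as well.

There are no $n+2$ points in $\R^n$ at mutual distance $1$. By compactness, for some $0<\eps<1$ there are none with all mutual distances in $[1-\eps,1+\eps]$. Cover $B(0,2)$ by non-empty sets $C_1,\dots,C_s\in\fA$ of diameter at most $\eps/2$, and pick $y_i\in C_i$. Let $G$ be the graph on $\{1,\dots,s\}$ in which $ij$ is an edge iff $\|y_i-y_j\|\in[1-\eps,1+\eps]$. It has no loops and no clique of size $n+2$. Put
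\[
\kappa_n\,=\,\Box^2\Bigl(\bigvee_{i}q_i\;\wedge\bigwedge_{ij\text{ not an edge}}(q_i\to\neg\Di q_j)\Bigr),
\]
where $i=j$ is included in the conjunction. This holds at $0\in\R^n$ when $q_i$ is interpreted as $C_i$. If it holds at $x\in\R^m$, it gives a homomorphism from the unit distance graph on $B(x,2)$ to $G$. For $m>n$ that ball contains $n+2$ points at mutual distance $1$, so this is impossible. Now apply Proposition~\ref{prp:fine} to $\pi_n'\wedge\kappa_n$.
\end{proof}

\begin{corollary}\label{cor:indep}
Consider farness or constant distance. For sets $I,J$ of positive integers,
\[
\bigcap_{n\in I}\Log(\R^n)\subseteq\bigcap_{n\in J}\Log(\R^n)\quad\text{iff}\quad J\subseteq I ,
\]
and the same holds for the one-variable fragments. In particular, the logics $\Logg(\R^n)$ form an anti-chain, and so do the logics $\Loge(\R^n)$.
\end{corollary}

\begin{proof}
If $n\in J\setminus I$, the negation of the formula for $n$ in Theorem~\ref{thm:farEuc} or~\ref{thm:eqEuc} is in the left side and not in the right. The converse is trivial.
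\end{proof}

Formulas without variables cannot distinguish the spaces, since all our frames are serial.

\section{Comparing the logics of normed spaces}

Throughout this section $X$ and $Y$ are spaces and $\Log(X)\subseteq\Log(Y)$ is the containment under study. For nearness and constant distance we show that it makes $Y$ a quotient of $X$. For constant distance we then show that the dimension cannot drop. For farness the quotient map runs the other way, from $Y$ to $X$, and is found by a degree argument.

\subsection{From containments to linear maps}

The first lemma uses a formula of Jankov--Fine type; compare \cite[Section~3.4]{BDV}.

\begin{lemma}\label{lem:transfer}
Suppose $\Log(X)\subseteq\Log(Y)$, with $\dim X\geq2$ in the case of constant distance. Let $\clA$ be a finite family of subsets of $Y$ and let $R>0$. There is $f:X\to Y$ with $f(0)=0$ such that
\[
x\in\Di f^{-1}[A]\quad\text{iff}\quad f(x)\in\Di A
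\]
for all $A\in\clA$ and $x\in B(0,R)$. For farness this can be arranged for all $x\in X$.
\end{lemma}

\begin{proof}
Let $D_0,\dots,D_s$ be the atoms of the Boolean algebra generated by the sets $A$ and $\Di A$ for $A\in\clA$, with $0\in D_0$. Pick $y_i\in D_i$, with $y_0=0$. For a union $E$ of atoms, let $p_E$ be the disjunction of the variables $p_i$ with $D_i\subseteq E$. Let $\chi$ say that exactly one $p_i$ holds and that $\Di p_A\leftrightarrow p_{\Di A}$ for each $A\in\clA$.

Choose $N$ so that each point of $B(0,R+1)\subseteq X$ is the end of a path of length $N$ from $0$. For farness $N=2$ reaches all of $X$. The formula $p_0\wedge\Box^N\chi$ is satisfiable in $Y$, so it holds at $0\in X$ under some valuation. Put $f(x)=y_i$ if $\chi\wedge p_i$ holds at $x$, and $f(x)=0$ if $\chi$ fails at $x$. Wherever $\chi$ holds, $p_E$ holds at $x$ iff $f(x)\in E$. The result follows.
\end{proof}

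\begin{lemma}\label{lem:linear}
Suppose there is a constant $c$ such that for each $R>0$ some map $f:X\to Y$ with $f(0)=0$ satisfies
\[
\|f(x)-f(x')\|\leq\|x-x'\|+c,\qquad \sup_{z\in B(x,r)}\ell(f(z))\geq\ell(f(x))+r-c
\]
for all $x,x'\in B(0,R)$, all $0\leq r\leq R$, and all linear functionals $\ell$ on $Y$ of norm $1$. Then $Y$ is a quotient of $X$.
\end{lemma}

\begin{proof}
Let $f_k$ be the map for $R=k^2$, and put $g_k(x)=f_k(kx)/k$. Then $g_k$ satisfies both inequalities with $k$ in place of $R$ and $c/k$ in place of $c$. A subsequence converges on a countable dense set, hence by the first inequality uniformly on bounded sets. The limit $g$ satisfies both inequalities everywhere with $c=0$.

Let $T$ be the derivative of $g$ at some point, which exists by Rademacher's theorem. The first inequality gives $\|T\|\leq1$. The second, as $r\to0$, gives $\|\ell\circ T\|\geq1$ for each $\ell$ of norm $1$. So the image under $T$ of the unit ball of $X$ has the same support function as the unit ball of $Y$, and the two are equal.
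\end{proof}

\subsection{Nearness logics}

The next two statements also serve for constant distance. In both we assume $\Log(X)\subseteq\Log(Y)$, either for nearness, or for constant distance with $\dim X,\dim Y\geq2$. We write $x\sim x'$ for the relation of $\Di^2$, which is $\|x-x'\|<2$ in the first case and $\|x-x'\|\leq2$ in the second.

\begin{lemma}\label{lem:approx}
For $R>0$ and $0<\eps<1$ there is $f:X\to Y$ with $f(0)=0$ such that each $x\in B(0,R)$ satisfies $\|f(x)\|\leq3\|x\|+3$ and the following.
\begin{itemize}
\item[(A1)] If $x\sim x'$, then $\|f(x)-f(x')\|\leq2+\eps$.
\item[(A2)] If $\|y-f(x)\|\leq2$, there is $x'\in B(x,2)$ with $\|f(x')-y\|\leq\eps$.
\item[(A3)] For constant distance, if $\|x-x'\|=1$, then $\bigl|\,\|f(x)-f(x')\|-1\bigr|\leq\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $B(0,3R+5)\subseteq Y$ by a finite family $\clC$ of sets of diameter at most $\eps/2$. Apply Lemma~\ref{lem:transfer} to the sets $A$ and $\Di A$ for $A\in\clC$, with radius $R+3$. For $x\in B(0,R+2)$ and $A\in\clC$ we then have $x\in\Di^2f^{-1}[A]$ iff $f(x)\in\Di^2A$.

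Suppose $x\in B(0,R)$ and $f(x)\in A\in\clC$. If $x\sim x'$, then $x'\in\Di^2f^{-1}[A]$, so $f(x')\in\Di^2A$. This gives (A1) at $x$, and (A3) follows in the same way with $\Di$ in place of $\Di^2$. Walking from $0$ along a segment in steps of length at most $1$, we obtain by induction that $\|f(x)\|\leq3\lceil\|x\|\rceil$ on $B(0,R)$. So $f(x)$ always lies in a member of $\clC$.

For (A2), choose $y_1\in B^\circ(f(x),2)$ within $\eps/2$ of $y$, and $A\in\clC$ containing $y_1$. Then $f(x)\in\Di^2A$, so $f(x')\in A$ for some $x'\sim x$.
\end{proof}

\begin{proposition}\label{prp:quot}
Under these assumptions, $Y$ is a quotient of $X$.
\end{proposition}

\begin{proof}
Given $R$, take $f$ from Lemma~\ref{lem:approx} for radius $2R$ and $\eps=1/(R+2)$. Let $x,x'\in B(0,R)$ be at distance $d$. Cut the segment between them into $\lfloor d/2\rfloor+1$ pieces of length less than $2$. Then (A1) gives $\|f(x)-f(x')\|\leq d+3$.

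Let $\ell$ have norm $1$, let $u$ be a unit vector with $\ell(u)=1$, and let $r\leq R$. Starting at $x$, apply (A2) $\lfloor r/2\rfloor$ times, each time aiming at the current value of $f$ plus $2u$. This gives $z\in B(x,r)$ with $\ell(f(z))\geq\ell(f(x))+r-3$. So Lemma~\ref{lem:linear} applies with $c=3$.
\end{proof}

\begin{theorem}\label{thm:near}
$\Logl(X)\subseteq\Logl(Y)$ iff $Y$ is a quotient of $X$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prp:quot}. For the other, a quotient map takes each open unit ball onto an open unit ball, so it is a surjective p-morphism.
\end{proof}

\subsection{Constant distance logics}

Cliques do not determine the dimension of a general space, so the proof of Theorem~\ref{thm:eqEuc} does not carry over. Instead we build $n+1$ systems of unit spheres in $X$, each cutting a large region into small pieces, with no point on all the systems.

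\begin{proposition}\label{prp:dim}
If $\Loge(X)\subseteq\Loge(Y)$ and $\dim Y=n\geq2$, then $\dim X\leq n$.
\end{proposition}

\begin{proof}
Suppose $\dim X>n$. Choose an $(n+1)$-dimensional parallelepiped $Q\subseteq X$ whose opposite facets are more than $2$ apart, and $R$ with $Q\subseteq B(0,R)$. Let $u$ be an extreme point of the unit ball of $Y$, and put
\[
L_t=B(0,2+t)\cap B(4u,2+t).
\]
As $u$ is extreme, $L_0=\{2u\}$, so $\diam L_t\to0$ as $t\to0$. Fix $0<\gamma<\frac12$ with $\diam L_{5\gamma}<\frac12$.

\begin{claim}\label{cl:generic}
There are $\eps_0>0$ and finite sets $\Lambda_0,\dots,\Lambda_n\subseteq Y$ such that each $\Lambda_i$ meets every ball of radius $\gamma$ centered in $B(0,3R+4)$, and no $y\in Y$ and $w_i\in\Lambda_i$ satisfy $\bigl|\,\|y-w_i\|-1\bigr|\leq\eps_0$ for all $i$.
\end{claim}

\begin{proof}[Proof of claim]
The tuples $(w_0,\dots,w_n)$ that lie on a common unit sphere form a linear image of $Y\times S(0,1)^{n+1}$. This set has Hausdorff dimension at most $n+(n+1)(n-1)<n(n+1)$, so it is null in $Y^{n+1}$. Take a finite $\frac\gamma2$-net $\Lambda$ for $B(0,3R+4)$, and put $\Lambda_i=\Lambda+\theta_i$ with $\|\theta_i\|\leq\frac\gamma2$. For almost all choices of the $\theta_i$, no tuple in $\Lambda_0\times\dots\times\Lambda_n$ lies on a unit sphere. Compactness then gives $\eps_0$.
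\end{proof}

Choose $0<\eps\leq\min(\gamma,\eps_0/2)$ with $\diam L_{3\eps}\leq\gamma$. Take $f$ from Lemma~\ref{lem:approx} for this $\eps$ and radius $R+6$.

\begin{claim}\label{cl:dense}
For each $x\in Q$ and $i\leq n$ there is $a\in B^\circ(x,1)$ with $f(a)$ within $\eps$ of $\Lambda_i$.
\end{claim}

\begin{proof}[Proof of claim]
Put $y=f(x)$. Two applications of (A2) give $c\in B(x,4)$ with $\|f(c)-y-4u\|\leq2\eps$. Let $b$ be the midpoint of $x$ and $c$. By (A1), $f(b)\in y+L_{3\eps}$, so $\|f(b)-y-2u\|\leq\gamma$.

Choose $w\in\Lambda_i\cap B(y+2\gamma u,\gamma)$. Then $\|w-y-2u\|\leq2-\gamma$, so $\|w-f(b)\|\leq2$. By (A2) there is $a\in B(b,2)$ with $\|f(a)-w\|\leq\eps$. In particular $\|f(a)-y\|\leq4\gamma$.

The convex set $B(a,2)\cap B(c,2)$ contains $b$, and hence also its reflection $b'=a+c-b$. By (A1), $f$ maps this set into $y+L_{5\gamma}$, which has diameter less than $\frac12<1-\eps$. So by (A3), the segment from $b$ to $b'$ has no two points at distance $1$, and its length is less than $1$. But $b'-b=a-x$.
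\end{proof}

By Claim~\ref{cl:dense} and compactness, for each $i$ there is a finite $A_i\subseteq X$ such that the open unit balls centered in $A_i$ cover $Q$, and $f(a)$ is within $\eps$ of $\Lambda_i$ for each $a\in A_i$. For non-empty $I\subseteq A_i$ put
\[
U_{i,I}=\{x\mid \|x-a\|<1\text{ for }a\in I,\ \ \|x-a\|>1\text{ for }a\in A_i\setminus I\}.
\]
These sets are open and have diameter at most $2$. For fixed $i$ they are disjoint, and they cover all points of $Q$ except those on the unit spheres centered in $A_i$. By (A3) and Claim~\ref{cl:generic}, no point of $Q$ is on such a sphere for every $i$. So the sets $U_{i,I}$ cover $Q$, none meets two opposite facets, and no point lies in $n+2$ of them. This contradicts Lebesgue's covering theorem.
\end{proof}

\begin{theorem}\label{thm:eq}
$\Loge(X)\subseteq\Loge(Y)$ iff $X$ and $Y$ are isometric.
\end{theorem}

\begin{proof}
Assume the containment. The formula $\Di p\wedge\Box^2\neg p$ is satisfiable exactly in dimension $1$, and a formula asserting three distinct neighbors is satisfiable exactly in dimension at least $2$; compare \cite[Section~3.3]{AGHSW}. So if one space is a line, both are. Otherwise $Y$ is a quotient of $X$ by Proposition~\ref{prp:quot}, and the dimensions agree by Proposition~\ref{prp:dim}. The converse is trivial.
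\end{proof}

\begin{remark}\label{rem:one}
Theorems~\ref{thm:near} and~\ref{thm:eq} also hold for the one-variable fragments of the logics. Indeed, the family $\clC$ in Lemma~\ref{lem:approx} can be chosen from $\fA$. The formula used in Lemma~\ref{lem:transfer} is then satisfiable in $Y$ under a valuation in $\fA$, so it can be replaced by an instance in one variable. The same goes for the formula asserting three neighbors.
\end{remark}

\subsection{Farness logics}

Until Theorem~\ref{thm:far}, assume $\Logg(X)\subseteq\Logg(Y)$, and put $m=\dim X$ and $n=\dim Y$. Given a finite family $\clA$ of non-empty subsets of $Y$, apply Lemma~\ref{lem:transfer} to the sets $A$ and $\Di A$ for $A\in\clA$. Then $h(E)=f^{-1}[E]$ is a Boolean homomorphism from the powerset of $Y$ to that of $X$, with $0\in h(E)$ iff $0\in E$, and
\begin{equation}\label{eq:h}
h(A^*)=h(A)^*\quad\text{and}\quad h(A)\neq\emptyset\qquad\text{for }A\in\clA .
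\end{equation}
Non-emptiness holds because $0\in\Di^2A$ gives $0\in\Di^2h(A)$. If $\clA$ contains $B(y,r)$ and $B(y,1-r)$, then their images are non-empty compact convex sets of diameter at most $2$. If $r\leq\frac12$, then $h(B(y,r))$ has diameter at most $1$.

\begin{proposition}\label{prp:flat}
If the unit sphere of $X$ contains no segment of length $\frac12$, then $m\leq n$.
\end{proposition}

\begin{proof}
By compactness there is $\delta>0$ such that any two points of the unit ball of $X$ at distance at least $\frac12$ have a midpoint of norm at most $1-\delta$. So a compact set of the form $E^*$ with diameter at least $\frac12$ includes a ball of radius $\delta$. Choose $N$ so that a subset of $X$ of diameter at most $1$ cannot include $N$ disjoint balls of radius $\delta$.

In $Y$, take distinct $y_1,\dots,y_N\in B(0,\frac12)$ and a finite set $V$ such that the balls $B_v=B(v,\frac16)$, $v\in V$, cover $B(0,\frac32)$. Let $h$ satisfy \eqref{eq:h} for the sets $B(0,\frac12)$, $\{y_i\}$, $B(y_i,1)$, $B_v$ and $B_v^*$. The sets $h(\{y_i\})=h(B(y_i,1))^*$ are disjoint and lie in $h(B(0,\frac12))$. So one of them has diameter $d<\frac12$. For a point $x$ in it,
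\[
B(x,1-d)\subseteq h(\{y_i\})^*=h(B(y_i,1))\subseteq\bigcup_{v\in V}h(B_v).
\]
Let $U_v$ be the complement of the union of the sets $h(B_{v'})$ with $\|v-v'\|>\frac13$. It is open and includes $h(B_v)$. Take a partition of unity $(\mu_v)$ on $B(x,1-d)$ subordinate to $(U_v)$, and put $g(z)=\sum_v\mu_v(z)v$. Then $\|g(z)-v\|\leq\frac13$ whenever $z\in h(B_v)$.

If $m>n$, then (B1) gives antipodal points $z,z'$ of $S(x,1-d)$ with $g(z)=g(z')$. Say $z\in h(B_v)$ and $z'\in h(B_{v'})$. Then $\|v-v'\|\leq\frac23$, so $B_{v'}\subseteq B_v^*$ and $z'\in h(B_v)^*$. Thus $\|z-z'\|\leq1$. But $\|z-z'\|=2-2d>1$.
\end{proof}

We now turn to the case $m\leq n$. Fix a countable dense subset of $Y$ containing $0$. Let $\clB$ be the family of closed balls with center in this set and rational radius in $(0,1)$. It is closed under $*$. Write $\clB$ as an increasing union of finite families, and let $h_k$ satisfy \eqref{eq:h} for the $k$th of them.

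If the interiors of two members of $\clB$ meet, they include a common member, so their images under $h_k$ meet for large $k$. Each $B\in\clB$ is linked to $B(0,\frac12)$ by a finite chain of such overlaps, and $0\in h_k(B(0,\frac12))$. So for large $k$ the sets $h_k(B)$ are uniformly bounded. By Blaschke's theorem and a diagonal argument, we may assume that for every $B\in\clB$ they converge to a non-empty compact convex set $C(B)\subseteq X$. These limits have the following properties.
\begin{itemize}
\item[(C1)] If $B'\subseteq B$, then $C(B')\subseteq C(B)$.
\item[(C2)] If $B$ has radius at most $\frac12$, then $\diam C(B)\leq1$.
\item[(C3)] If $x\in C(B)$ and $\diam C(B)\leq\eta<1$, then $B(x,1-\eta)\subseteq C(B^*)$.
\end{itemize}
For (C3), each point of $B^\circ(x,1-\eta)$ lies in $h_k(B)^*=h_k(B^*)$ for large $k$. Given a linear functional $\ell$ on $X$, write $\ell^-(B)$ and $\ell^+(B)$ for its minimum and maximum on $C(B)$.

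\begin{lemma}\label{lem:degree}
Suppose $m\leq n$. Then $m=n$. Moreover, for each $B=B(y,r)\in\clB$, each $\ell\neq0$ and each $\eta>0$, there is $B'\in\clB$ of radius at most $\eta$ with $B'\subseteq B(y,r+\eta)$ and $\ell^-(B')\geq\ell^+(B)$.
\end{lemma}

\begin{proof}
Take a rational $0<\rho<\min(\frac r2,\frac\eta8,\frac13)$ and put $s=r+6\rho$. Cover $B(y,s)$ by finitely many balls $B^\circ(v,\rho)$ with centers in our dense set, and take a subordinate partition of unity $(\lambda_v)$. Call $v$ \emph{active} at $w$ if $\lambda_v(w)>0$. If $v$ and $v'$ are active at the same point, then $B(v',\rho)\subseteq B(v,3\rho)$.

Fix a large $k$ and write $h=h_k$. Choose $x_v\in h(B(v,\rho))$, and put $g(w)=\sum_v\lambda_v(w)x_v$. By convexity, $g(w)\in h(B(v,3\rho))$ for each $v$ active at $w$, and $g(y)\in h(B)$. If $\|w-w'\|\geq8\rho$ and $v,v'$ are active at $w,w'$ respectively, then $B(v,3\rho)$ and $B(v',3\rho)$ are disjoint. So $g(w)\neq g(w')$. Since $s\geq8\rho$, the maps
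\[
u\mapsto g(y+su)-g(y-tsu),\qquad 0\leq t\leq1,
\]
on the unit sphere of $Y$ avoid $0$. They form a homotopy from $G(u)=g(y+su)-g(y)$ to an odd map.

If $v$ is active at a point of $S(y,s)$, then $B(v,3\rho)$ misses $B$. So there is a functional $\ell_v$ with $\ell_v(x-x')>0$ for all $x\in h(B(v,3\rho))$ and $x'\in h(B)$. Put $\Phi_u=\sum_v\lambda_v(y+su)\ell_v$. Then
\begin{equation}\label{eq:sep}
\Phi_u(x-x')>0\qquad\text{for }x\in\bigcap_{v\text{ active at }y+su}h(B(v,3\rho))\ \text{ and }\ x'\in h(B).
\end{equation}
In particular $\Phi_u(G(u))>0$. Identify functionals with vectors by an auxiliary inner product on $X$. Then the straight-line homotopy from $\Phi$ to $G$ avoids $0$. By (B3), $m=n$ and $\Phi_u$ is a positive multiple of $\ell$ for some $u$.

Let $v$ be active at $y+su$, and put $B'=B(v,\rho)\subseteq B(y,r+8\rho)$. The set $h(B')$ lies in the intersection in \eqref{eq:sep}. So $\ell$ is larger at each point of $h_k(B')$ than at each point of $h_k(B)$. The same $v$ occurs for infinitely many $k$, and we pass to the limit.
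\end{proof}

\begin{lemma}\label{lem:small}
Suppose $m\leq n$. For $B\in\clB$ and $\eta>0$ there is $B'\in\clB$ with $B'\subseteq B$ and $\diam C(B')\leq\eta$.
\end{lemma}

\begin{proof}
By (C1) it is enough to make $\ell^+(B')-\ell^-(B')$ small for one $\ell\neq0$, and then repeat this for each member of a basis of functionals. Let $\sigma$ be the supremum of $\ell^-$ over the members of $\clB$ inside $B$. It is finite by (C1). Choose $B_1=B(y,r)\subseteq B$ in $\clB$ with $\ell^-(B_1)>\sigma-\eta$, and put $B'=B(y,r/2)$. Lemma~\ref{lem:degree} gives $B''\subseteq B_1$ with $\ell^+(B')\leq\ell^-(B'')$. Hence
\[
\ell^+(B')\leq\sigma<\ell^-(B_1)+\eta\leq\ell^-(B')+\eta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prp:same}
If $m\leq n$, then $X$ and $Y$ are isometric.
\end{proposition}

\begin{proof}
For $y\in Y$, the compact sets $C(B)$ with $y$ interior to $B$ have the finite intersection property, by (C1). Let $F(y)$ be a point of their intersection. Two points at distance less than $1$ are interior to a common member of $\clB$ of radius $\frac12$. So (C2) and subdivision of segments give
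\[
\|F(y)-F(y')\|\leq\|y-y'\|+1 .
\]

Let $\ell$ have norm $1$, let $0<\eta<\frac12$, and let $B\in\clB$ have radius at most $\eta$. Lemma~\ref{lem:small} gives $D\subseteq B$ with $\diam C(D)\leq\eta$. By (C1) and (C3), $\ell^+(D^*)\geq\ell^-(B)+1-\eta$. Applying Lemma~\ref{lem:degree} to $D^*$, we get $B'\in\clB$ of radius at most $\eta$, centered within $1+2\eta$ of the center of $B$, with
\[
\ell^-(B')\geq\ell^-(B)+1-\eta .
\]
Start with a ball $B_0\in\clB$ of radius at most $\eta$ having a given $y$ in its interior. Then $\ell^-(B_0)\geq\ell(F(y))-1$ by (C2). Repeat the step above $N$ times, with $\eta$ small in terms of $N$. The center $z$ of the last ball satisfies
\[
\|z-y\|\leq N+1\quad\text{and}\quad\ell(F(z))\geq\ell(F(y))+N-2 .
\]
So $F-F(0)$ satisfies the hypothesis of Lemma~\ref{lem:linear} with $c=4$ and the roles of $X$ and $Y$ exchanged. Thus $X$ is a quotient of $Y$, and $m=n$ by Lemma~\ref{lem:degree}.
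\end{proof}

Propositions~\ref{prp:flat} and~\ref{prp:same} together give the following.

\begin{theorem}\label{thm:far}
Suppose that $\dim X\leq\dim Y$, or that the unit sphere of $X$ contains no segment of length $\frac12$, as is the case when $X$ is strictly convex. Then $\Logg(X)\subseteq\Logg(Y)$ iff $X$ and $Y$ are isometric.
\end{theorem}

\begin{corollary}\label{cor:invariant}
In each of the three modalities, two spaces have the same logic iff they are isometric.
\end{corollary}

\begin{proof}
By symmetry assume $\dim X\leq\dim Y$, and apply Theorems~\ref{thm:near}, \ref{thm:eq} and~\ref{thm:far}.
\end{proof}

The hypothesis of Theorem~\ref{thm:far} cannot simply be dropped. Write $Y\oplus_\infty\R$ for $Y\times\R$ with the norm $\max(\|y\|,|t|)$.

\begin{proposition}\label{prp:counter}
For every space $Y$, the logic $\Logg(Y\oplus_\infty\R)$ is strictly contained in $\Logg(Y)$.
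\end{proposition}

\begin{proof}
Let $\phi$ be satisfiable in $Y$ under some valuation. Choose $y_\infty\in Y$ outside all bounded sets that are values of subformulas of $\phi$ or of their negations. Let $\Di\psi$ be a subformula of $\phi$. We have two facts.
\begin{itemize}
\item[(a)] If $\psi$ holds at $y_\infty$, then its value is unbounded, so $\Di\psi$ holds everywhere.
\item[(b)] If $\psi$ holds somewhere, then the value of $\neg\Di\psi$ is bounded, so $\Di\psi$ holds at $y_\infty$.
\end{itemize}
Put $f(y,t)=y$ for $0\leq t\leq1$ and $f(y,t)=y_\infty$ otherwise, and pull the valuation back along $f$. We show by induction that a subformula holds at $x=(y,t)$ iff it holds at $f(x)$. Only the case $\Di\psi$ needs an argument.

Let $0\leq t\leq1$. If $y'$ witnesses $\Di\psi$ at $y$, then $(y',t)$ witnesses it at $x$. Conversely, let $(y',t')$ be a witness at $x$. If $0\leq t'\leq1$, then $y'$ is a witness at $y$; otherwise (a) applies. Now let $t\notin[0,1]$. If $y'$ is a witness at $y_\infty$, then $(y',0)$ or $(y',1)$ is a witness at $x$. The converse follows from (b).

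As $f$ is onto, $\phi$ is satisfiable in $Y\oplus_\infty\R$. The containment is strict by Corollary~\ref{cor:invariant}.
\end{proof}

\section{Conclusions}

The order structure of the three families of Euclidean distance logics is now completely known, and the logics have turned out to determine the norm as well as the dimension.

\medskip
\noindent\textbf{Comparing logics of Euclidean spaces}
\begin{itemize}
\item[(1)] The farness logics form an anti-chain, as do the constant distance logics. In both families no member contains the intersection of the others.
\item[(2)] One variable suffices to witness this, and to witness that the chain of nearness logics is strict.
\end{itemize}

\noindent\textbf{Comparing logics of finite-dimensional normed spaces}
\begin{itemize}
\item[(1)] Each of the three logics determines the space up to isometry.
\item[(2)] The nearness logics are ordered by the quotient relation.
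\item[(3)] The constant distance logics form an anti-chain.
\item[(4)] The farness logics of strictly convex spaces form an anti-chain, as do those of all spaces of a fixed dimension. Those of the spaces $\ell_\infty^n$ form a strictly decreasing chain.
\end{itemize}

\noindent\textbf{Directions for further study.} We have not described all containments between farness logics. The first problem below is the case that remains.

\begin{problem}
Suppose $\dim X>\dim Y$ and the unit sphere of $X$ contains a segment of length $\frac12$. When is $\Logg(X)\subseteq\Logg(Y)$?
\end{problem}

\begin{problem}
Does the one-variable fragment of the farness logic determine a space up to isometry? By Remark~\ref{rem:one}, this is so for the other two modalities.
\end{problem}

\end{document}
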